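# Sharp weighted bounds for multilinear maximal functions and Calderón–Zygmund operators on the full Lorentz scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal dependence on $[\vec w]_{A_{\vec P}}$ of the norms of the multilinear maximal function and of multilinear Calderón–Zygmund operators from $L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)$ to $L^{p,q}(v_{\vec w})$, for all $1\le p_i<\infty$ and all $0<q\le\infty$. The case $q=p$ recovers the theorems of Li, Moen and Sun. The case $q=\infty$ solves the sharp multilinear weak-type problem. The dependence is a pure power, except for singular integrals at $\vec P=(1,\dots,1)$, where exactly one logarithm is needed.

## 1. Introduction

Let $m,n\ge1$, $\vec P=(p_1,\dots,p_m)\in[1,\infty)^m$ and $1/p=\sum_i1/p_i$. Write $\langle f\rangle_Q$ for the average of $f$ over a cube $Q\subset\mathbb R^n$. Given measurable weights $0<w_i<\infty$, put $v=\prod_i w_i^{p/p_i}$. If $p_i>1$, put $\sigma_i=w_i^{1-p_i'}$ and $W_i(Q)=\langle\sigma_i\rangle_Q^{1/p_i'}$. If $p_i=1$, put $W_i(Q)=(\operatorname{ess\,inf}_Qw_i)^{-1}$. We normalize the $A_{\vec P}$ constant of [LOPTT] as
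$$
K=[\vec w]_{A_{\vec P}}^{1/p}=\sup_Q\lambda_Q,\qquad \lambda_Q=\langle v\rangle_Q^{1/p}\prod_{i=1}^mW_i(Q).
$$

Let $\mathcal M\vec f=\sup_Q\prod_i\langle|f_i|\rangle_Q1_Q$, and let $T$ be an $m$-linear Calderón–Zygmund operator in the sense of [GT]. One such operator is the Riesz transform $\mathcal R$, with kernel
$$
\kappa(x,\vec y)=\frac{\sum_{i}(x^1-y_i^1)}{\big(\sum_i|x-y_i|^2\big)^{(mn+1)/2}},
$$
where $x^1$ is the first coordinate of $x$.

The Lorentz quasi-norm is $\|F\|_{L^{p,q}(v)}=\|t^{1/p}F^*(t)\|_{L^q(dt/t)}$, where $F^*$ is the decreasing rearrangement with respect to $v\,dx$. We denote by $\|T\|_{\vec w,q}$ the best constant in
$$
\|T\vec f\|_{L^{p,q}(v)}\le C\prod_i\|f_i\|_{L^{p_i}(w_i)}
$$
for bounded compactly supported $f_i$. Implicit constants depend only on $m,n,\vec P,q,T$.

### Previous results

**Strong type.** For $p_1,\dots,p_m>1$, Li, Moen and Sun [LMS] proved the sharp bounds
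$$
\|\mathcal M\|_{\vec w,p}\lesssim K^{\max_ip_i'},\qquad \|T\|_{\vec w,p}\lesssim K^{\max(p,p_1',\dots,p_m')},\tag{1.1}
$$
the second for $p\ge1$. Conde-Alonso and Rey [CR] and Lerner and Nazarov [LN] removed that restriction. Gałązka, Jiao, Osękowski and Wu [GJOW] found the exact strong-type constant for the dyadic version of $\mathcal M$.

**Weak type.** It is known that $\|\mathcal M\|_{\vec w,\infty}\lesssim K$ [LOPTT]. For $m=1$, the sharp bound for $T$ is $[w]_{A_p}$ when $p>1$ [H+], and $[w]_{A_1}\log(e[w]_{A_1})$ when $p=1$ [LOP, LNO].

For $m\ge2$, mixed $A_{\vec P}$–$A_\infty$ estimates appear in [LS, ZK]. Nieraeth, Stockdale and Sweeting [NSS] proved $\|T\|_{\vec w,\infty}\lesssim K^{1+p}$ for all $\vec P$, and asked whether their bounds are sharp. A further exponent, stated for $p>1$ in [Zh, NSS], is discussed in the remark below.

### The main theorem

Put $[m]=\{1,\dots,m\}$ and
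$$
a_i=\frac1{p_i},\quad b_i=1-a_i\quad(i\in[m]),\qquad b_0=\frac1p,\qquad b(J)=\sum_{i\in J}b_i .
$$
Thus $b_0+\dots+b_m=m$. Call $q\in(0,\infty]$ *admissible* if $1/q\le\sum_{i:\,p_i>1}1/p_i$. When all $p_i>1$, this means $q\ge p$. Define
$$
\gamma_M=\max\Big(1,\max_{\substack{J\subseteq[m]\\ b(J)>0}}\frac{|J|-\frac1p+\frac1q}{b(J)}\Big),\qquad
\gamma_W=\max_{J\subsetneq[m]}\frac{|J|+1}{\frac1p+b(J)},\qquad
\gamma_T=\max(\gamma_M,\gamma_W).
$$
So $\gamma_W$ is the largest harmonic mean of $p$ together with a proper, possibly empty, subcollection of $p_1',\dots,p_m'$.

**Theorem.** *Let $\vec P\in[1,\infty)^m$ and $0<q\le\infty$.*

**(a)** *If $q$ is admissible, then $\|\mathcal M\|_{\vec w,q}\lesssim K^{\gamma_M}$, and*
$$
\|T\|_{\vec w,q}\lesssim
\begin{cases}K^{\gamma_T},&\vec P\ne(1,\dots,1),\\ K\log(eK),&\vec P=(1,\dots,1).\end{cases}
$$

**(b)** *These bounds are optimal. For every $t\ge1$, the suprema of $\|\mathcal M\|_{\vec w,q}$ and $\|\mathcal R\|_{\vec w,q}$ over weights with $K\le t$ are comparable to the respective right-hand sides in* (a) *at $K=t$.*

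**(c)** *If $q$ is not admissible, then $\mathcal M$ and $\mathcal R$ are unbounded even for $w_i\equiv1$.*

At $q=p$ the theorem reduces to (1.1). At $q=\infty$ we have $\gamma_M=1$, so **the sharp weak-type power of $[\vec w]_{A_{\vec P}}$ is $\gamma_W/p$**. Since
$$
\frac{|J|+1}{b_0+b(J)}=1+\frac{1-\sum_{i\in[m]\setminus J}a_i}{b_0+b(J)},
$$
we always have $\gamma_W<1+p$. Also $\gamma_W$ is strictly smaller than the strong-type exponent exactly when $p<\max_ip_i'$. Here are some special cases.

- For $m=2$, $\gamma_W=\max\big(p,\frac{2p_1}{p_1+1},\frac{2p_2}{p_2+1}\big)$.
- For $T:L^2(w_1)\times L^2(w_2)\to L^{1,q}(v)$ with $q\ge1$, the sharp power of $[\vec w]_{A_{\vec P}}$ is $\max(\frac43,1+\frac1q)$. The earlier bounds give $2$, even for $q=\infty$.
- For $\vec P=(1,\dots,1)$, the bound $[\vec w]_{A_{\vec P}}^{m+1}$ of [NSS] is replaced by the optimal $[\vec w]_{A_{\vec P}}^m\log(e[\vec w]_{A_{\vec P}})$.

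**Remark.** For $p>1$, the arXiv versions of [Zh] (for $m=2$) and [NSS] also state a weak-type bound $K^\alpha$, with
$$
\alpha=1+\max_k\tfrac1{p_k'}\min\big(p,\min_{i\ne k}p_i'\big).
$$
For $m=2$ and $p<\max_ip_i'$ we have $\gamma_W<\alpha$.

However, that statement cannot hold when $\alpha<p$, as happens for $m=2$ and $p_1=p_2=10$. Take all $w_i=|x|^{\varepsilon-n}$ and all $f_i=1_V$, where $U,V$ are the sets defined in Section 5. Then $[\vec w]_{A_{\vec P}}\le[w_1]_{A_1}\lesssim1/\varepsilon$ and $\prod_i\|f_i\|_{L^{p_i}(w_i)}\approx\varepsilon^{-1/p}$. On $U\cap\{|x|<e^{-1/\varepsilon}\}$, a set of $v$-measure $\approx1/\varepsilon$, we have $\mathcal R\vec f(x)\gtrsim\log(1/|x|)\ge1/\varepsilon$. Hence $\|\mathcal R\|_{\vec w,\infty}\gtrsim1/\varepsilon\gtrsim K^p$. Our proofs use no result of [Zh] or [NSS].

**Method.** We start from sparse domination and the Hölder inequality on major subsets used in [LMS]. Grouping cubes by their local weight characteristic and by the size of averages is familiar from [HL, DLR]. The main new step is Lemma 3. It expresses the fact that $v$ and all the dual weights cannot concentrate together while $\lambda_Q$ stays essentially constant.

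## 2. Preliminaries

For $s\ge0$ define
$$
\Theta(s)=\sum_{i=1}^m\min(a_i,sb_i)=\min_{J\subseteq[m]}\Big(\frac1p-|J|+(1+s)b(J)\Big)\le\frac1p .
$$
For admissible $q$, the second expression gives
$$
\Theta(s)\ge1/q\iff1+s\ge\gamma_M,\tag{2.1}
$$
$$
sb_0+\Theta(s)\ge1\iff 1+s\ge\gamma_W\ \text{ and }\ s\ge1/m.\tag{2.2}
$$
In (2.1), admissibility handles the sets with $b(J)=0$. In (2.2), the condition $s\ge1/m$ comes from $J=[m]$.

We use Doob's inequality: the dyadic maximal operator $M_\nu$ of a weight $\nu$ has norm at most $r'$ on $L^r(\nu)$, for $1<r<\infty$.

Let $\mathcal F$ be a finite family of dyadic cubes. A nonnegative sequence $(c_Q)_{Q\in\mathcal F}$ is *$\nu$-Carleson with constant $B$* if $\sum_{Q\subseteq R}c_Q\nu(Q)\le B\nu(R)$ for all $R\in\mathcal F$. We say the same of the family $\mathcal F$ if this holds with $c_Q\equiv1$.

**Lemma 1.** *Let $(c_Q)$ be $\nu$-Carleson with constant $B$, let $h_Q\ge0$, and let $0<\theta<1$. Then*
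$$
\Big\|\sum_Qc_Q^{1-\theta}h_Q^\theta1_Q\Big\|_{L^{1/\theta}(\nu)}\lesssim_\theta B^{1-\theta}\Big(\sum_Qh_Q\nu(Q)\Big)^\theta .
$$
*In particular, $\|\sum_Qc_Q1_Q\|_{L^r(\nu)}\lesssim_rB\,\nu(\bigcup\mathcal F)^{1/r}$ for $1<r<\infty$.*

*Proof.* Pair the sum with $g\ge0$ of norm one in $L^{1/(1-\theta)}(\nu)$, and let $g_Q$ be the $\nu$-average of $g$ over $Q$. By Hölder's inequality, the pairing is at most
$$
\Big(\sum_Qc_Qg_Q^{1/(1-\theta)}\nu(Q)\Big)^{1-\theta}\Big(\sum_Qh_Q\nu(Q)\Big)^\theta .
$$
The first sum is $\lesssim B$ by the dyadic Carleson embedding theorem. For the last assertion take $h_Q=c_Q$ and $\theta=1/r$. ∎

**Lemma 2.** *Let $p<r\le\infty$. Let $F_k\ge0$, $k\in\mathbb Z$, be finitely many functions with $v(\{F_k\neq0\})\le C2^{-k}$, and put $c_k=\|F_k\|_{L^r(2^kv)}$. Then*
$$
\Big\|\sum_k2^{k/p}F_k\Big\|_{L^{p,q}(v)}\lesssim_{C,r}\|(c_k)\|_{\ell^q}.
$$

*Proof.* Let $F$ be the sum and let $\rho=\min(1,r)$. The terms with $k\ge l$ vanish outside a set of $v$-measure at most $2C2^{-l}$. Chebyshev's inequality for the remaining terms gives
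$$
2^{-l/p}F^*\big((2C+1)2^{-l}\big)\le2^{-l/p+l/r}\Big\|\sum_{k<l}2^{k/p}F_k\Big\|_{L^r(v)}
\le\Big(\sum_{k<l}2^{-\rho(l-k)(1/p-1/r)}c_k^\rho\Big)^{1/\rho}.
$$
Take the $\ell^q$ quasi-norm in $l$. Convolution with a geometrically decaying sequence is bounded on $\ell^{q/\rho}$, which gives the result. ∎

## 3. Upper bounds: reductions and the first cases

### Reduction to a model family

We use the following published results. For bounded compactly supported $f_i\ge0$, there are boundedly many families $\mathcal S$, each contained in a dyadic grid and satisfying $\sum_{R\in\mathcal S,R\subseteq Q}|R|\le C_0|Q|$ for $Q\in\mathcal S$, such that almost everywhere
$$
|T\vec f|\lesssim\sum_{\mathcal S}A_{\mathcal S},\qquad A_{\mathcal S}=\sum_{Q\in\mathcal S}\prod_i\langle f_i\rangle_Q1_Q .
$$
The number of families and $C_0$ depend only on $m,n$ [CR, LN]. The same holds for $\mathcal M\vec f$, with $M_{\mathcal S}=\sup_{Q\in\mathcal S}\prod_i\langle f_i\rangle_Q1_Q$ in place of $A_{\mathcal S}$ [DLP].

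It therefore suffices to estimate $A_{\mathcal S}$ and $M_{\mathcal S}$ when $K<\infty$, $f_i\ge0$ and $\|f_i\|_{L^{p_i}(w_i)}=1$. By monotone convergence we may take $\mathcal S$ finite.

Let $\operatorname{ch}(Q)$ be the set of maximal cubes of $\mathcal S$ strictly contained in $Q$, and let $E_Q=Q\setminus\bigcup\operatorname{ch}(Q)$. The sets $E_Q$ are disjoint. We may assume that, for some $\Lambda\in[1,K]$ and all $Q\in\mathcal S$,
$$
\sum_{R\in\operatorname{ch}(Q)}|R|\le\frac{|Q|}{16},\qquad \frac\Lambda2<\lambda_Q\le\Lambda,\tag{3.1}
$$
provided that we prove the estimates with $\Lambda$ in place of $K$.

Indeed, the cubes of $\mathcal S$ lying $g$ generations below $Q$ have total measure at most $C_0|Q|/g$. Splitting the generations modulo an integer $g\ge16C_0$ gives the first property, which passes to subfamilies. By Hölder's inequality $\lambda_Q\ge1$, so we can split further using $\Lambda=K,K/2,K/4,\dots$. The resulting bounds sum geometrically, because $\|\sum F_j\|^\rho\lesssim\sum\|F_j\|^\rho$ in $L^{p,q}$ for some $\rho>0$ (Aoki–Rolewicz).

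### The basic inequality

Put $d\mu=\sum_if_i^{p_i}w_i\,dx$, so that $\mu(\mathbb R^n)=m$. Define
$$
\tau_i(Q)=\frac1{\langle v\rangle_Q}\Big(\frac{\langle f_i\rangle_Q}{W_i(Q)}\Big)^{p_i}.
$$
Then $\prod_i\langle f_i\rangle_Q=\lambda_Q\prod_i\tau_i(Q)^{a_i}$. Hölder's inequality gives $\tau_i(Q)\le\mu(Q)/v(Q)$.

Discard the cubes with $\mu(Q)=0$, and let
$$
\mathcal S_k=\{Q\in\mathcal S:2^{k-1}<\mu(Q)/v(Q)\le2^k\},\qquad \nu_k=2^kv .
$$
Summing over maximal cubes shows that
$$
\nu_k\Big(\bigcup\mathcal S_k\Big)\le2m.\tag{3.2}
$$
For $Q\in\mathcal S_k$, put $t_i(Q)=2^{-k}\tau_i(Q)\le1$ and $\pi_Q=\prod_it_i(Q)^{a_i}$. Thus
$$
\prod_i\langle f_i\rangle_Q\le\Lambda2^{k/p}\pi_Q .\tag{3.3}
$$

Next put
$$
d_Q=\frac{v(E_Q)}{v(Q)},\qquad \epsilon_i(Q)=\frac{\sigma_i(E_Q)}{\sigma_i(Q)}\quad(p_i>1),\qquad h_Q=\sum_{i:\,p_i>1}\epsilon_i(Q)t_i(Q).
$$
The sequence $(d_Q)$ is $v$-Carleson with constant $1$. For $p_i>1$,
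$$
\sum_{Q\in\mathcal S}\epsilon_i(Q)\tau_i(Q)v(Q)=\sum_{Q\in\mathcal S}\Big(\frac{\int_Qf_i}{\sigma_i(Q)}\Big)^{p_i}\sigma_i(E_Q)\le\int M_{\sigma_i}(f_i/\sigma_i)^{p_i}\sigma_i\lesssim1 .
$$
Hence the numbers $e_k=\sum_{Q\in\mathcal S_k}h_Q\nu_k(Q)$ satisfy
$$
\sum_ke_k\lesssim1.\tag{3.4}
$$

Now integrate the identity $1=(v^{b_0}\prod_iw_i^{-a_i})^{1/m}$ over $E_Q$. Hölder's inequality, together with $\sum_{i=0}^mb_i=m$ and $|E_Q|\ge|Q|/2$, gives
$$
2^{-m}\le\lambda_Q\,d_Q^{b_0}\prod_{i:\,p_i>1}\epsilon_i(Q)^{b_i}.
$$
Raise this to a power $s\ge0$ and multiply by $\pi_Q$. Since $\epsilon_i^{sb_i}\le\epsilon_i^{\min(a_i,sb_i)}$ and $\epsilon_it_i\le h_Q$, we obtain, with the convention $0^0=1$,
$$
\pi_Q\lesssim\Lambda^s\,d_Q^{sb_0}\,h_Q^{\Theta(s)}\prod_{i=1}^mt_i(Q)^{(a_i-sb_i)_+}.\tag{3.5}
$$

### The maximal function

Let $s=\gamma_M-1$ and $\theta=\Theta(s)$. By (2.1), $\theta\ge1/q$. Put $F_k=\sup_{Q\in\mathcal S_k}\pi_Q1_Q$. By (3.5), $F_k\lesssim\Lambda^s(\sum_{\mathcal S_k}h_Q1_Q)^\theta$, so
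$$
\|F_k\|_{L^{1/\theta}(\nu_k)}\lesssim\Lambda^se_k^\theta.\tag{3.6}
$$

If $\theta<1/p$, then Lemma 2 and (3.2)–(3.4) give
$$
\|M_{\mathcal S}\|_{L^{p,q}(v)}\lesssim\Lambda^{1+s}\|(e_k^\theta)\|_{\ell^q}\lesssim\Lambda^{1+s}.
$$

If $\theta=1/p$, then $2^{k/p}h_Q^\theta=(2^kh_Q)^\theta$. Apply the argument for (3.6) once to all of $\mathcal S$, with $v$ in place of $\nu_k$, and with $2^kh_Q$ in place of $h_Q$ for $Q\in\mathcal S_k$. This bounds the $L^p(v)$ norm by a constant times $\Lambda^{1+s}(\sum_ke_k)^{1/p}$. That suffices, since $q\ge p$.

This proves (a) for $\mathcal M$.

### Singular integrals when $\gamma_T\ge1+1/m$

For the rest of the proof of (a), let
$$
s=\gamma_T-1,\qquad F_k=\sum_{Q\in\mathcal S_k}\pi_Q1_Q .
$$
Taking $J=[m]\setminus\{j\}$ in the definition of $\gamma_W$ gives
$$
s\ge\frac{b_j}{m-b_j}\qquad(j\in[m]).\tag{3.7}
$$
From this and the definitions, $s=0$ exactly when $\vec P=(1,\dots,1)$.

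Suppose that $s\ge1/m$, and let $\theta=\Theta(s)>0$. By (2.1) and (2.2), $\theta\ge1/q$ and $sb_0\ge1-\theta$.

If $\theta<1$, then (3.5) gives $\pi_Q\lesssim\Lambda^sd_Q^{1-\theta}h_Q^\theta$, and Lemma 1 yields (3.6). If $\theta\ge1$, then (3.6) follows from $\sum h_Q^\theta1_Q\le(\sum h_Q1_Q)^\theta$. Treating $\theta<1/p$ and $\theta=1/p$ exactly as above, we conclude that $\|A_{\mathcal S}\|_{L^{p,q}(v)}\lesssim\Lambda^{1+s}$.

## 4. Upper bounds: the range $\gamma_T<1+1/m$

In this range (3.5) alone is insufficient, and we use the lower bound on $\lambda_Q$ in (3.1).

**Lemma 3.** *There is a covering $\mathcal S=\mathcal S^1\cup\dots\cup\mathcal S^m$ such that, for all $j\in[m]$, $k\in\mathbb Z$ and integers $l\ge0$, the family*
$$
\mathcal S^j_{k,l}=\{Q\in\mathcal S^j\cap\mathcal S_k:2^{-l-1}<t_j(Q)\le2^{-l}\}
$$
*is $v$-Carleson with constant $\lesssim2^l$.*

*Proof.* Put $z_j(Q)=W_j(Q)\langle v\rangle_Q^{-b_j}$, so that $\lambda_Q=\langle v\rangle_Q^m\prod_jz_j(Q)$. We have
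$$
\sum_{R\in\operatorname{ch}(Q)}z_j(R)v(R)\le z_j(Q)v(Q).\tag{4.1}
$$
For $p_j>1$ this is Hölder's inequality, because $z_j(Q)v(Q)=\sigma_j(Q)^{b_j}v(Q)^{a_j}$. For $p_j=1$ it holds because $z_j(R)\le z_j(Q)$.

*Step 1: the covering.* Let $\mathcal G^0=\{Q\in\mathcal S:d_Q\ge1/4\}$. This family is $v$-Carleson with constant $4$. For $j\in[m]$, let $\mathcal G^j$ consist of the cubes $Q\in\mathcal S$ for which
$$
\sum_{\substack{R\in\operatorname{ch}(Q)\\ z_j(R)\le z_j(Q)/2}}v(R)\ge\frac{v(Q)}{2m}.
$$

Suppose $Q\notin\mathcal G^0$. By (3.1), the children with $\langle v\rangle_R\le4\langle v\rangle_Q$ have total $v$-measure at most $v(Q)/4$. The other children therefore have total $v$-measure at least $v(Q)/2$. Each of them satisfies
$$
\prod_j\frac{z_j(R)}{z_j(Q)}=\frac{\lambda_R}{\lambda_Q}\Big(\frac{\langle v\rangle_Q}{\langle v\rangle_R}\Big)^m\le2\cdot4^{-m}\le2^{-m},
$$
so $z_j(R)\le z_j(Q)/2$ for some $j$. By the pigeonhole principle, $Q\in\mathcal G^j$ for some $j\in[m]$. We set $\mathcal S^j=\mathcal G^0\cup\mathcal G^j$.

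*Step 2: for every $z>0$, the family $\{Q\in\mathcal G^j:z<z_j(Q)\le2z\}$ is $v$-Carleson with constant $144m$.*

Let $\phi(x)=x/(1+x)$. For $Q\in\mathcal S$ put $x_Q=z_j(Q)/z$ and
$$
\Delta_Q=\phi(x_Q)v(Q)-\sum_{R\in\operatorname{ch}(Q)}\phi(x_R)v(R).
$$
For $x,y\ge0$ we have the identity
$$
[\phi(x)-x\phi'(x)]+\phi'(x)y-\phi(y)=\frac{(x-y)^2}{(1+x)^2(1+y)}.
$$
Both $\phi(x)-x\phi'(x)$ and $\phi'(x)$ are nonnegative. Hence (4.1) implies
$$
\Delta_Q\ge\sum_{R\in\operatorname{ch}(Q)}\frac{(x_Q-x_R)^2}{(1+x_Q)^2(1+x_R)}\,v(R)\ge0 .
$$
If $1<x_Q\le2$ and $x_R\le x_Q/2$, the fraction is at least $1/72$. Thus $\Delta_Q\ge v(Q)/(144m)$ on the family in question. Finally, for $Q_0\in\mathcal S$, the sum of $\Delta_Q$ over all $Q\in\mathcal S$ contained in $Q_0$ telescopes to $\phi(x_{Q_0})v(Q_0)\le v(Q_0)$.

*Step 3: for every $\tau>0$ and $Q_0\in\mathcal S$,*
$$
\tau\sum_{\substack{Q\in\mathcal G^j,\ Q\subseteq Q_0\\ \tau/2<\tau_j(Q)\le\tau}}v(Q)\lesssim\mu(Q_0).\tag{4.2}
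$$

Put $H(Q)=\tau_j(Q)^{b_j}/z_j(Q)$. The definitions give $\tau_j(Q)v(Q)=H(Q)\int_Qf_j$, and
$$
H(Q)=\Big(\frac{\int_Qf_j}{\sigma_j(Q)}\Big)^{p_j-1}\quad(p_j>1),\qquad H(Q)=\operatorname*{ess\,inf}_Qw_j\quad(p_j=1).
$$
Let $H^*=\sup_{Q\in\mathcal S,\,Q\subseteq Q_0}H(Q)1_Q$. Then $\int f_jH^*\lesssim\mu(Q_0)$. This is immediate if $p_j=1$. If $p_j>1$, put $g=1_{Q_0}f_j/\sigma_j$. The inequalities of Hölder and Doob give
$$
\int f_jH^*\le\int g\,(M_{\sigma_j}g)^{p_j-1}\sigma_j\lesssim\int g^{p_j}\sigma_j\le\mu(Q_0).
$$

Split the cubes in (4.2) into classes $\mathcal C_u$, $u\in\mathbb Z$, according to $2^u<z_j(Q)\le2^{u+1}$. On $\mathcal C_u$ we have $H_u/4\le H(Q)\le H_u$, where $H_u=\tau^{b_j}2^{-u}$. By Step 2,
$$
\tau\sum_{Q\in\mathcal C_u}v(Q)\lesssim\tau\sum_{Q\text{ maximal in }\mathcal C_u}v(Q)\le2H_u\int_{\{H^*\ge H_u/4\}}f_j .
$$
The numbers $H_u$ form a geometric sequence, so the sum over $u$ is $\lesssim\int f_jH^*$. This proves (4.2).

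To finish, take $Q_0\in\mathcal S^j_{k,l}$ and $\tau=2^{k-l}$ in (4.2), use $\mu(Q_0)\le2^kv(Q_0)$, and add the contribution of $\mathcal G^0$. ∎

Write $F^j_{k,l}=\sum_{Q\in\mathcal S^j_{k,l}}\pi_Q1_Q$, so that $F_k\le\sum_{j,l}F^j_{k,l}$. On $\mathcal S^j_{k,l}$ we have $\pi_Q\le2^{-la_j}$. Lemmas 1 and 3, with (3.2), therefore give
$$
\|F^j_{k,l}\|_{L^r(\nu_k)}\lesssim_r2^{lb_j}\qquad(1<r<\infty).\tag{4.3}
$$

### The case $0<s<1/m$

By (3.7), $b_j<m/(m+1)$ for every $j\in[m]$. Equivalently, $\omega_j:=a_j-b_j/m>0$. Hence $\theta:=\Theta(1/m)=1-b_0/m$ satisfies $0<\theta<\min(1,1/p)$, and $\Theta(s)=ms\theta$. Put $r=1/\theta$.

Use (3.5) with $1/m$ in place of $s$. On $\mathcal S^j_{k,l}$ it gives
$$
\pi_Q\lesssim\Lambda^{1/m}d_Q^{1-\theta}h_Q^\theta\,2^{-l\omega_j}.
$$
Set $X=\Lambda^{1/m}e_k^\theta$. By Lemma 1 and (4.3),
$$
\|F_k\|_{L^r(\nu_k)}\lesssim\sum_{j=1}^m\sum_{l\ge0}\min\big(2^{lb_j},X2^{-l\omega_j}\big).
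$$
Each inner sum is $\lesssim X^{ms}$:

- If $X\le1$, it is $\lesssim X\le X^{ms}$.
- If $X>1$ and $b_j>0$, it is $\lesssim X^{b_j/(b_j+\omega_j)}=X^{mb_j/(m-b_j)}\le X^{ms}$, by (3.7).
- If $X>1$ and $b_j=0$, it is $\lesssim\log(eX)\lesssim X^{ms}$.

Therefore $\|F_k\|_{L^r(\nu_k)}\lesssim\Lambda^se_k^{\Theta(s)}$. Since $r>p$ and $\Theta(s)\ge1/q$, Lemma 2 and (3.2)–(3.4) give $\|A_{\mathcal S}\|_{L^{p,q}(v)}\lesssim\Lambda^{1+s}$.

### The case $\vec P=(1,\dots,1)$

Here $p=1/m$, $q=\infty$, $b_0=m$, and $b_j=0$ for $j\in[m]$. Using (3.5) with exponent $1/m$ gives $\pi_Q\lesssim\Lambda^{1/m}2^{-l}d_Q$ on $\mathcal S^j_{k,l}$. By Lemma 1 and (4.3),
$$
\|F_k\|_{L^2(\nu_k)}\lesssim\sum_{l\ge0}\min(1,\Lambda^{1/m}2^{-l})\lesssim\log(e\Lambda).
$$
Lemma 2 gives $\|A_{\mathcal S}\|_{L^{1/m,\infty}(v)}\lesssim\Lambda\log(e\Lambda)$. This completes the proof of (a).

## 5. Optimality of the powers

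In (b) it suffices to treat large $t$, since constant weights handle bounded $t$. For large $N$, let
$$
u(x)=\big(\min\{1,\max\{|x|,e^{-N}\}\}\big)^{-n}.
$$
Then $\langle u\rangle_Q\lesssim N\inf_Qu$ for every cube $Q$. To see this, let $R=\sup_Q|x|$. If $Q\subset\{|x|\ge R/2\}$, then $u$ is comparable to a constant on $Q$. Otherwise $\langle u\rangle_Q\lesssim\langle u\rangle_{B(0,R)}\lesssim N\inf_Qu$.

Fix $I\subsetneq\{0,1,\dots,m\}$ and put $J=I\setminus\{0\}$. Choose $\beta_0,\dots,\beta_m$ with sum zero such that $\beta_i=b_i$ for $i\in I$ and $\beta_i\le0$ for $i\notin I$. Let $w_i=u^{-p_i\beta_i}$, so that $v=u^{p\beta_0}$.

Consider the factors of $\lambda_Q$, with $\langle v\rangle_Q^{b_0}$ as the factor of index $0$. The factor of index $i$ is $\lesssim(N\inf_Qu)^{b_i}$ if $i\in I$, and is at most $(\inf_Qu)^{\beta_i}$ otherwise. Hence
$$
K\lesssim N^{b(I)}.\tag{5.1}
$$

Let $U=\{x:x^1>|x|/2\}$, $V=(-U)\cap B(0,1)$, and $f_i=u^{a_i+\beta_i}1_V$. Then $f_i^{p_i}w_i=u1_V$, so
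$$
\prod_i\|f_i\|_{L^{p_i}(w_i)}\approx N^{1/p}.
$$
For $x\in U$ and $\vec y\in V^m$ we have $\kappa(x,\vec y)\gtrsim(|x|+\sum_i|y_i|)^{-mn}$.

For $e^{-N/2}\le r\le1$, let $Y_r$ be the set of $\vec y$ such that $|y_i|<r$ for all $i$, and $|y_i|\ge r/2$ for $i\in[m]\setminus J$. For $i\in J$ we have $f_i=u1_V$, whose integral over $B(0,r)$ is $\gtrsim N$. Therefore
$$
r^{-mn}\int_{Y_r}\prod_if_i(y_i)\,d\vec y\gtrsim N^{|J|}r^{-n(b_0-\beta_0)}.\tag{5.2}
$$

**First choice: $I=J\subseteq[m]$.** Put $D=n(1-p\beta_0)\ge n$. For $x\in U$ with $e^{-N/2}\le|x|\le1$ we have $v(x)=|x|^{D-n}$. For such $x$, (5.2) with $r=|x|$ gives
$$
\min\big(\mathcal M\vec f(x),\mathcal R\vec f(x)\big)\gtrsim N^{|J|}|x|^{-D/p}.
$$
For $0\le l\le N/2-1$, the shell $U\cap\{2^{-l-1}<|x|\le2^{-l}\}$ has $v$-measure $\approx2^{-lD}$. So both functions satisfy $F^*(c2^{-lD})\gtrsim N^{|J|}2^{lD/p}$ for these $l$, and their $L^{p,q}(v)$ norms are $\gtrsim N^{|J|+1/q}$. Thus
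$$
\min\big(\|\mathcal M\|_{\vec w,q},\|\mathcal R\|_{\vec w,q}\big)\gtrsim N^{|J|-1/p+1/q}.
$$
Together with (5.1), this gives the lower bound $t^{\gamma_M}$ for both operators when $\vec P\ne(1,\dots,1)$. In that case the $1$ in the definition of $\gamma_M$ is redundant, as $J=[m]$ shows.

Taking $J=\{i:p_i=1\}$ and all $\beta_i=0$ proves (c). The weights are then identically one, and the exponent of $N$ is positive when $q$ is not admissible.

For $\vec P=(1,\dots,1)$, testing $\mathcal M$ on indicators of subsets of $Q$ where $w_i$ is nearly minimal gives $\|\mathcal M\|_{\vec w,\infty}\gtrsim\lambda_Q$. Hence $\|\mathcal M\|_{\vec w,\infty}\gtrsim K$ for every $\vec w$. The weights $w_i=u$ have $K\approx N^m$, so (b) holds for $\mathcal M$ in this case too.

**Second choice: $I=\{0\}\cup J$ with $J\subsetneq[m]$.** Now $\beta_0=b_0$ and $v=u$. Since $J\ne[m]$, the sets $Y_{2^{-l}}$ are pairwise disjoint. Summing (5.2) over $0\le l\le N/2$ gives
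$$
\mathcal R\vec f\gtrsim N^{|J|+1}\quad\text{on }U\cap\{|x|<e^{-N/2}\}.
$$
This set has $v$-measure $\approx N$. Thus $\|\mathcal R\|_{\vec w,q}\gtrsim N^{|J|+1}$, while $K\lesssim N^{1/p+b(J)}$. This gives the lower bound $t^{\gamma_W}$.

## 6. Optimality of the logarithm

It remains to treat $\mathcal R$ at $\vec P=(1,\dots,1)$. For each large integer $N$ we construct weights with
$$
K\lesssim N^m,\qquad\|\mathcal R\|_{\vec w,\infty}\gtrsim N^m\log N.\tag{6.1}
$$
Cantor-type weights were used for the Hilbert transform in [RT, LNO]. Here we bound the operator from below, pointwise, by the winnings in a St. Petersburg game.

### The weights

Let $0<\rho\le1/(4m)$ and $\delta=\rho^n$. We will fix $\rho$ depending only on $m,n$. For a closed cube $Q$ with centre $c$ and side $\ell$, let $Q^\pm$ be the closed cubes of side $\rho\ell$ centred at $c\pm(\ell/4,0,\dots,0)$. Starting from $Q_0=[0,1]^n$, form the binary tree with generations $0,\dots,N$. Cubes of generation $N$ are *leaves*. Define
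$$
\mathbb P(Q_0)=1,\quad\mathbb P(Q^-)=\delta\,\mathbb P(Q),\quad\mathbb P(Q^+)=(1-\delta)\mathbb P(Q),\qquad D(Q)=\frac{\mathbb P(Q)}{|Q|}.
$$
Then $D(Q^-)=D(Q)\le D(Q^+)\le D(Q)/\delta$.

Let $D(x)$ be the value of $D$ at the smallest tree cube containing $x$, with $D(x)=1$ outside $Q_0$. Let $G$ be the union of the plus leaves. Set
$$
v=D\ \text{ on }G,\qquad v=D/N\ \text{ off }G .
$$
For every tree cube $Q$,
$$
v(Q)\le\mathbb P(Q)+\frac1N\sum_{R\subseteq Q}\mathbb P(R)\le3\,\mathbb P(Q).
$$
If $Q$ is not a leaf, then $v(Q\cap G)=(1-\delta)\mathbb P(Q)$.

We claim that $[v]_{A_1}\lesssim_\delta N$. Given a cube $B$, let $R$ be the smallest tree cube containing it. If there is none, take $R=\mathbb R^n$, with $D(R)=1$ and single child $Q_0$. Then $v\ge D(R)/N$ on $B$.

If $B$ meets no grandchild of $R$, then $v\le D(R)/\delta$ on $B$. Otherwise, for some child $R'$ of $R$, the cube $B$ meets a child of $R'$ without being contained in $R'$. Then $\ell(B)\ge\ell(R')/8$, and so
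$$
v(B)\le D(R)|B|+6\delta^{-1}D(R)|R'|\lesssim_\delta D(R)|B|.
$$
This proves the claim.

Take $w_1=v^m$ and $w_i=1$ for $i\ge2$. The associated product weight is $v$, and $K=[v]_{A_1}^m\lesssim_\delta N^m$.

### The functions

Call $Q_0$ and all non-leaf plus cubes *initial*. For an initial cube $P$, let $P^\flat$ be the leaf reached from $P$ by minus steps only. Define
$$
f_1=\sum_{P\text{ initial}}D(P)^{1-m}\frac{|P|}{|P^\flat|}1_{P^\flat},\qquad f_i=v1_G\quad(i\ge2).
$$
Since $w_1=(D(P)/N)^m$ on $P^\flat$,
$$
\|f_1\|_{L^1(w_1)}=N^{-m}\sum_{P\text{ initial}}\mathbb P(P)\le N^{1-m},\qquad\|f_i\|_{L^1(w_i)}\le1\quad(i\ge2).\tag{6.2}
$$

For a non-leaf tree cube $Q$, let $P$ be the smallest initial cube containing it. Let $r(Q)$ be the number of steps from $P$ to $Q$, all of which are minus steps. Then $D(P)=D(Q)$, $|P|=\delta^{-r(Q)}|Q|$, and $P^\flat\subseteq Q^-$.

Every other initial cube $P'$ with $(P')^\flat\subset Q$ lies strictly inside $Q$. These cubes satisfy $D(P')\ge D(Q)$, and the sum of their volumes is at most $\sum_{i\ge1}(2\delta)^i|Q|\le|Q|$. Hence
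$$
\delta^{-r(Q)}D(Q)^{1-m}|Q|\le\int_{Q^-}f_1\le\int_Qf_1\le2\delta^{-r(Q)}D(Q)^{1-m}|Q|.\tag{6.3}
$$
We also have
$$
\tfrac12D(Q)|Q|\le\int_Qf_i\le D(Q)|Q|\qquad(i\ge2).\tag{6.4}
$$

### A pointwise lower bound

Let $x\in G$, and let $Q_0\supset Q_1\supset\dots\supset Q_N$ be the tree cubes containing $x$. The function $f_1$ vanishes in a neighbourhood of $Q_N$. So, for almost every such $x$,
$$
\mathcal R\vec f(x)=\sum_{k=0}^{N-1}I_k,\qquad I_k=\int_{(Q_k)^m\setminus (Q_{k+1})^m}\kappa(x,\vec y)\prod_if_i(y_i)\,d\vec y .
$$
On the support of the integrand, every $y_i$ lies in $Q_k^+\cup Q_k^-$, and at least one lies in the sibling of $Q_{k+1}$. Thus $|\kappa|\lesssim|Q_k|^{-m}$ there, and (6.3)–(6.4) give
$$
|I_k|\le C_1\delta^{-r(Q_k)}.
$$

If $Q_{k+1}=Q_k^+$, then the numerator of $\kappa$ is at least $(\frac12-m\rho)\ell(Q_k)\ge\ell(Q_k)/4$ on that support. So $\kappa\gtrsim|Q_k|^{-m}$ there. Restricting the integral to $y_1\in Q_k^-$ gives
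$$
I_k\ge c_1\delta^{-r(Q_k)}.
$$
The positive constants $c_1,C_1$ depend only on $m,n$. We now fix $\rho$ so that $\delta\le c_1/(4C_1)$.

The word of $N$ signs leading to $x$ ends with a plus. It therefore splits into blocks, each consisting of some number $r\ge0$ of minuses followed by one plus. Such a block contributes at least
$$
c_1\delta^{-r}-C_1\sum_{0\le i<r}\delta^{-i}\ge\tfrac12c_1\delta^{-r}.
$$
Consequently, if $r_1,r_2,\dots$ are the numbers of minuses in the successive blocks,
$$
\mathcal R\vec f(x)\ge\frac{c_1}2\sum_j\delta^{-r_j}.\tag{6.5}
$$

### The distribution of the sum

Under the probability measure $(1-\delta)^{-1}v1_G\,dx$, the first $N-1$ signs are independent, and each is a minus with probability $\delta$. Extend them to an infinite independent sequence with the same law. The block parameters $r_j$ of this sequence are independent, with $\Pr(r_j=i)=(1-\delta)\delta^i$.

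Let $M=\lfloor(N-1)/8\rfloor$. The first $M$ blocks have expected total length $M/(1-\delta)\le(N-1)/4$. By Markov's inequality, with probability at least $3/4$ they lie within the first $N-1$ signs, and so they occur in (6.5).

We finish with the classical truncation argument for the St. Petersburg game. Let $L=\lfloor\log_{1/\delta}M\rfloor$ and $X_j=\delta^{-r_j}1_{\{r_j<L\}}$. Then
$$
\mathbb EX_j=(1-\delta)L\ge L/2,\qquad\mathbb EX_j^2\le\delta^{-L}\le M.
$$
For large $N$, Chebyshev's inequality gives
$$
\Pr\Big(\sum_{j\le M}X_j<\frac{ML}4\Big)\le\frac{16}{L^2}\le\frac14 .
$$
Hence $\mathcal R\vec f\gtrsim N\log N$ on a set of $v$-measure at least $(1-\delta)/2$. Together with (6.2), this proves (6.1) and completes the proof of the Theorem. ∎

## References

[CR] J. M. Conde-Alonso, G. Rey, *A pointwise estimate for positive dyadic shifts and some applications*, Math. Ann. 365 (2016).

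[DLP] W. Damián, A. K. Lerner, C. Pérez, *Sharp weighted bounds for multilinear maximal functions and Calderón–Zygmund operators*, J. Fourier Anal. Appl. 21 (2015).

[DLR] C. Domingo-Salazar, M. Lacey, G. Rey, *Borderline weak-type estimates for singular integrals and square functions*, Bull. Lond. Math. Soc. 48 (2016).

[GJOW] T. Gałązka, Y. Jiao, A. Osękowski, L. Wu, *Sharp weighted estimates for the multilinear maximal operator*, arXiv:2610.09515.

[GT] L. Grafakos, R. H. Torres, *Multilinear Calderón–Zygmund theory*, Adv. Math. 165 (2002).

[H+] T. Hytönen, M. Lacey, H. Martikainen, T. Orponen, M. C. Reguera, E. Sawyer, I. Uriarte-Tuero, *Weak and strong type estimates for maximal truncations of Calderón–Zygmund operators on $A_p$ weighted spaces*, J. Anal. Math. 118 (2012).

[HL] T. Hytönen, M. Lacey, *The $A_p$–$A_\infty$ inequality for general Calderón–Zygmund operators*, Indiana Univ. Math. J. 61 (2012).

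[LMS] K. Li, K. Moen, W. Sun, *The sharp weighted bound for multilinear maximal functions and Calderón–Zygmund operators*, J. Fourier Anal. Appl. 20 (2014); arXiv:1212.1054.

[LN] A. K. Lerner, F. Nazarov, *Intuitive dyadic calculus: the basics*, Expo. Math. 37 (2019).

[LNO] A. K. Lerner, F. Nazarov, S. Ombrosi, *On the sharp upper bound related to the weak Muckenhoupt–Wheeden conjecture*, Anal. PDE 13 (2020).

[LOP] A. K. Lerner, S. Ombrosi, C. Pérez, *$A_1$ bounds for Calderón–Zygmund operators related to a problem of Muckenhoupt and Wheeden*, Math. Res. Lett. 16 (2009).

[LOPTT] A. K. Lerner, S. Ombrosi, C. Pérez, R. H. Torres, R. Trujillo-González, *New maximal functions and multiple weights for the multilinear Calderón–Zygmund theory*, Adv. Math. 220 (2009).

[LS] K. Li, W. Sun, *Weak and strong type weighted estimates for multilinear Calderón–Zygmund operators*, Adv. Math. 254 (2014).

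[NSS] Z. Nieraeth, C. B. Stockdale, B. Sweeting, *Weighted weak-type bounds for multilinear singular integrals*, arXiv:2401.15725.

[RT] M. C. Reguera, C. Thiele, *The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$*, Math. Res. Lett. 19 (2012).

[Zh] L. Zheng, *Weak type $A_p$ estimate for bilinear Calderón–Zygmund operators*, arXiv:2312.13635.

[ZK] P. Zorin-Kranich, *$A_p$–$A_\infty$ estimates for multilinear maximal and sparse operators*, J. Anal. Math. 138 (2019).
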